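# A short proof of the white-noise limit for BBM beyond variance blowup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Li, Oh and Tzvetkov proved that solutions of the Benjamin–Bona–Mahony (BBM) equation with renormalized rough Gaussian data converge in law to the solution of BBM forced by the derivative of a spatial white noise. We give a short, elementary proof of the full theorem. The solution is a continuous function of two time-independent objects, the datum and its square. The datum tends to zero. Its centered square tends to white noise because, against any test function, it is a Gaussian quadratic form with small eigenvalues.

## 1. Introduction

### The theorem

We work with real functions on $\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalized Lebesgue measure. Put $\langle n\rangle=(1+n^2)^{1/2}$, and write $\|f\|_r^2=\sum_n\langle n\rangle^{2r}|\hat f(n)|^2$ for the norm of $H^r$. Let $P_N$ be the projection onto frequencies $|n|\le N$. Spaces $C(\mathbb R_+;X)$ carry the topology of locally uniform convergence, and $\Rightarrow$ denotes convergence in law.

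The operator
$$A=-(1-\partial_x^2)^{-1}\partial_x$$
is skew-adjoint, annihilates constants, and satisfies $\|Af\|_r\le\|f\|_{r-1}$. The BBM equation $u_t-u_{txx}+u_x+(u^2)_x=0$ reads $u_t=A(u+u^2)$.

Let $(\xi_n)_{n\in\mathbb Z}$ be independent real standard Gaussians. Set $g_0=\xi_0$ and $g_{\pm n}=(\xi_n\pm i\xi_{-n})/\sqrt2$ for $n\ge1$. For $\alpha\le\frac14$ and $N\ge 1$, define
$$u_0=\sum_{n}\frac{g_n}{\langle n\rangle^{\alpha}}e^{inx},\qquad c_N=\Big(2\sum_{|n|\le N}\langle n\rangle^{-4\alpha}\Big)^{-1/4},\qquad f_N=c_NP_Nu_0 .$$
Note that $c_N\to0$. Let $\zeta=\sum_n g_n'e^{inx}$ be a spatial white noise, where $(g_n')$ is an independent copy of $(g_n)$. Consider
$$\partial_tu_N=A(u_N+u_N^2),\qquad u_N(0)=f_N, \tag{1}$$
$$\partial_tu=A(u+u^2)-A\zeta,\qquad u(0)=0. \tag{2}$$
Equation (2) is $u_t-u_{txx}+u_x+(u^2)_x=\zeta_x$.

**Theorem 1.** *Let $\alpha\le\frac14$ and $\frac14<s<\frac12$. Almost surely, (1) and (2) have unique solutions in $C(\mathbb R_+;H^s)$. As $N\to\infty$,*
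$$u_N\Rightarrow u\quad\text{in } C(\mathbb R_+;H^{-\frac14-\varepsilon})\ \text{ for every }\varepsilon>0. \tag{3}$$
*Moreover, $u_N-f_N\Rightarrow u$ in $C(\mathbb R_+;H^s)$.*

Statement (3) is the main theorem of Li, Li, Oh and Tzvetkov [LLOT, Theorem 1.8]. By uniqueness, $u$ is the solution constructed in [LLOT, Proposition 1.7].

### Previous work

BBM is globally well-posed in $L^2$ by the argument of Bona and Tzvetkov [BT]. For the datum $u_0$ with $\alpha>\frac14$, Forlano proved almost sure local [F1] and global [F2] well-posedness. He also showed in [F1] that the variance of the second Picard iterate blows up when $\alpha\le\frac14$. The renormalization by a vanishing constant in [LLOT] follows Hairer [H].

The only proof of (3) that I know is the original one. The later papers [OT, F2] quote the result, and [LLLOT] develops the same scheme for a wave equation. That proof writes $u_N=z_N+Z_N+v_N$, where
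$$z_N(t)=e^{tA}f_N,\qquad Z_N(t)=\int_0^te^{(t-t')A}A\big(z_N(t')^2\big)\,dt' . \tag{4}$$
It then has four steps.

1. Compute the limiting space-time covariance of $Z_N$, treating several ranges of $\alpha$ and of frequencies separately.
2. Estimate contractions of the Wiener chaos kernels and apply the fourth moment theorem [NP].
3. Prove tightness of $Z_N$ in $C(\mathbb R_+;W^{s,\infty})$, using hypercontractivity and Kolmogorov's criterion.
4. Pass to a Skorokhod representation and prove that $v_N$ converges, using product estimates in $L^p$-based Sobolev spaces.

### What is new

The contribution is the proof in Sections 2 and 3. It rests on two observations.

* The limit theorem reduces to the convergence of a single Hilbert-space-valued random variable, $(f_N,A(f_N^2))\in H^{-s}\times H^s$. No Picard iterate appears, and no probabilistic estimate involves time.
* The trivial bound $|\int\psi f_N^2|\le\|\psi\|_{L^\infty}\|f_N\|_{L^2}^2$ already forces the limit to be Gaussian.

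The fourth moment theorem, contraction estimates, hypercontractivity, and the theorems of Kolmogorov, Prokhorov and Skorokhod are not needed. No lemma of [LLOT] is used, and the endpoint $\alpha=\frac14$ needs no separate treatment.

Several ingredients have precedents. Forlano [F2] expands around the datum itself when $\alpha>\frac14$, and notes that second moments then suffice for the quadratic term. Our energy estimate is essentially that of [BT] and [LLOT, §4.2]. The small-eigenvalue criterion for normality of quadratic forms is classical; see, for example, [dJ]. All three are carried out in full below.

Section 4 is not needed for Theorem 1. It derives the other two theorems in the introduction of [LLOT] by the same method. The space-time noise variants in the appendix of [LLOT] are not treated here.

## 2. The solution as a continuous function of the datum and its square

Fix $\frac14<s<\frac12$. Then $H^s\subset L^4$, and both $\sum\langle n\rangle^{2s-2}$ and $\sum\langle n\rangle^{-4s}$ converge.

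**Lemma 2.** *For $f\in L^2$ and $w\in H^s$, we have $\|A(fw)\|_s\le C\|f\|_{-s}\|w\|_s$.*

*Proof.* We have $\|A(fw)\|_s\le\|fw\|_{s-1}$ and $|\int fw\psi|\le\|f\|_{-s}\|w\psi\|_s$. By duality it suffices to show that $\|w\psi\|_s\le C\|w\|_s\|\psi\|_{1-s}$ for smooth $\psi$. By Cauchy–Schwarz in the convolution $\hat w*\hat\psi$, this follows from
$$\sup_n\sum_k\frac{\langle n\rangle^{2s}}{\langle k\rangle^{2s}\langle n-k\rangle^{2-2s}}<\infty .$$
Let $m$ and $M$ be the smaller and the larger of $\langle k\rangle$ and $\langle n-k\rangle$. The numerator is at most $(2M)^{2s}$, and the denominator is at least $M^{2s}m^{2-2s}$. So the summand is at most $2\langle k\rangle^{2s-2}+2\langle n-k\rangle^{2s-2}$, whose sum is finite and independent of $n$. ∎

We recall the basic theorem on differential equations with a parameter.

**(ODE)** *Let $X$ be a Banach space and $\mathcal P$ a normed space. Let $F:\mathbb R_+\times X\times\mathcal P\to X$ be continuous, and Lipschitz in $(w,p)$ on each bounded set. Then*
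$$w'=F(t,w,p),\qquad w(0)=0$$
*has a unique maximal solution, which is global unless it becomes unbounded in finite time. On the set of $p$ for which it is global, the map $p\mapsto w\in C(\mathbb R_+;X)$ is continuous.*

The first assertion is the Picard–Lindelöf theorem. For the second, fix $p$ and $T$, let $\eta=\|\tilde p-p\|\le1$, and put $d(t)=\|\tilde w(t)-w(t)\|$. As long as $t\le T$ and $d$ has not exceeded $1$, we have $d(t)\le L\int_0^t(\eta+d)$ with $L=L(p,T)$. Hence $d(t)\le\eta e^{LT}$. If $\eta e^{LT}<1$, then $d$ never reaches $1$, so this bound holds on all of $[0,T]$.

Now consider the equation
$$w'=A\big(f+w+2fw+w^2\big)+h,\qquad w(0)=0. \tag{5}$$
Its parameter $(f,h)$ ranges over
$$E=H^1\times H^s,\quad\text{equipped with the weaker norm }\ \|f\|_{-s}+\|h\|_s .$$
For $h=A(f^2)$, equation (5) says that $f+w$ solves BBM with datum $f$. For $(f,h)=(0,-A\zeta)$, it is equation (2).

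**Proposition 3.** *For each $(f,h)\in E$, equation (5) has a unique solution $w=\Phi(f,h)$ in $C(\mathbb R_+;H^s)$. The map $\Phi:E\to C(\mathbb R_+;H^s)$ is continuous.*

*Proof.* We have $\|Af\|_s\le\|f\|_{-s}$ and $\|w\|_{-s}\le\|w\|_s$. With Lemma 2, this shows that the right side of (5) is a sum of bounded linear and bilinear maps of $(w,f,h)\in H^s\times E$ into $H^s$. So (ODE) applies, and we only have to exclude blowup.

Put
$$U=f+w,\qquad q=h-A(f^2)\in H^s,\qquad v=U-tq .$$
Then $v(0)=f\in H^1$ and $v'=A(U+U^2)$. Since $H^s\subset L^4$, the function $U+U^2$ is continuous in time with values in $L^2$. Hence $v$ is $C^1$ with values in $H^1$. Using $\int v_x(v+v^2)=0$ and $H^1\subset L^\infty$, we get, for $t\le T$ in the interval of existence,
$$\frac12\frac{d}{dt}\|v\|_1^2=\int v_x\,(U+U^2)=\int v_x\,\big(tq+t^2q^2+2tqv\big)\le C\big(T,\|q\|_{L^4}\big)\big(1+\|v\|_1^2\big).$$
By Gronwall's inequality, $\|v\|_1$ stays bounded on bounded time intervals. Therefore so does $\|w\|_s$. ∎

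## 3. The limit of the datum and its square

Put $h_N=A(f_N^2)$ and $h_\infty=-A\zeta$.

**Proposition 4.** *We have $\mathbb E\|f_N\|_{-s}^2\to0$, and $h_N\Rightarrow h_\infty$ in $H^s$.*

*Proof.* **Step 1: the datum.** Let
$$b_k=\mathbb E|\hat f_N(k)|^2=c_N^2\langle k\rangle^{-2\alpha}\mathbf 1_{|k|\le N},\qquad \delta_N=\max_kb_k .$$
The definition of $c_N$ says that $2\sum b_k^2=1$.

We claim that $\delta_N\to0$. If $\alpha\ge0$, then $\delta_N=c_N^2$. If $\alpha<0$, then $b_k\ge4^\alpha\delta_N$ for $N/2\le|k|\le N$, so $2N16^\alpha\delta_N^2\le1$. This proves the claim.

By Cauchy–Schwarz, for any $M$,
$$\mathbb E\|f_N\|_{-s}^2=\sum_kb_k\langle k\rangle^{-2s}\le(2M+1)\delta_N+\Big(\sum_{|k|>M}\langle k\rangle^{-4s}\Big)^{1/2}.$$
Letting $N\to\infty$ and then $M\to\infty$ proves the first assertion.

**Step 2: the variance of the square.** The centered Gaussian field $f_N$ has covariance $\sum_k b_ke^{ik(x-y)}$. For centered jointly Gaussian $X,Y$, one has $\operatorname{Cov}(X^2,Y^2)=2(\mathbb EXY)^2$. So $f_N^2$ has constant expectation and covariance $\sum_n\sigma_N(n)e^{in(x-y)}$, where
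$$\sigma_N(n)=2\sum_kb_kb_{k-n}=1-\sum_k(b_k-b_{k-n})^2 .$$
The sequence $b$ is even, and monotone on $0\le k\le N$, so $\sum_k|b_k-b_{k-1}|\le4\delta_N$. Hence $\sum_k|b_k-b_{k-n}|\le4|n|\delta_N$. Since also $|b_k-b_{k-n}|\le\delta_N$, we obtain
$$1-4|n|\delta_N^2\le\sigma_N(n)\le1. \tag{6}$$
For every real or complex trigonometric polynomial $\psi$ with $\int\psi=0$, it follows that
$$\mathbb E\int\psi f_N^2=0,\qquad \mathbb E\Big|\int\psi f_N^2\Big|^2=\sum_n\sigma_N(n)|\hat\psi(n)|^2\longrightarrow\|\psi\|_{L^2}^2 . \tag{7}$$

**Step 3: Gaussianity.** Let such a $\psi$ be real. Then $X_N=\int\psi f_N^2$ is a real quadratic form in the standard Gaussian vector $\xi=(\xi_k)_{|k|\le N}$. For every value of $\xi$,
$$|X_N|\le\|\psi\|_{L^\infty}\sum_kb_k|g_k|^2\le\delta_N\|\psi\|_{L^\infty}|\xi|^2 .$$
So its eigenvalues satisfy $\max_j|\lambda_j|\le\delta_N\|\psi\|_{L^\infty}\to0$.

By rotation invariance, $X_N$ has the law of $\sum_j\lambda_j\xi_j^2$. Thus (7) says that $\sum\lambda_j=0$ and $2\sum\lambda_j^2\to\|\psi\|_{L^2}^2$. In particular $\sum|\lambda_j|^3\to0$. For fixed $\theta\in\mathbb R$ and large $N$,
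$$\mathbb Ee^{i\theta X_N}=\prod_j(1-2i\theta\lambda_j)^{-1/2}=\exp\Big(-\theta^2\sum_j\lambda_j^2+O\Big(|\theta|^3\sum_j|\lambda_j|^3\Big)\Big)\longrightarrow e^{-\theta^2\|\psi\|_{L^2}^2/2}.$$

**Step 4: convergence in $H^s$.** Fix $M$. Every real linear functional of $P_Mh_N$ has the form $\int\chi h_N=\int\psi f_N^2$, where $\chi$ is a real trigonometric polynomial and $\psi=-A\chi$ has mean zero. The same functional of $P_Mh_\infty$ is a centered Gaussian of variance $\|\psi\|_{L^2}^2$. By Step 3 and the Cramér–Wold device, $P_Mh_N\Rightarrow P_Mh_\infty$.

By (6) and (7), $\mathbb E|\hat h_N(n)|^2\le\langle n\rangle^{-2}$. The same bound holds for $h_\infty$. Therefore $h_\infty\in H^s$ almost surely, and
$$\sup_{N\le\infty}\mathbb E\|(1-P_M)h_N\|_s^2\le\rho_M^2:=\sum_{|n|>M}\langle n\rangle^{2s-2}. \tag{8}$$
For any bounded $1$-Lipschitz function $G$ on $H^s$, we deduce that
$$\limsup_{N\to\infty}|\mathbb EG(h_N)-\mathbb EG(h_\infty)|\le2\rho_M .$$
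Since $\rho_M\to0$, this proves $h_N\Rightarrow h_\infty$. ∎

**Proof of Theorem 1.** By Proposition 3, equations (1) and (2) have the unique global solutions
$$u_N=f_N+\Phi(f_N,h_N),\qquad u=\Phi(0,h_\infty).$$
By Proposition 4 and Slutsky's lemma, $(f_N,h_N)\Rightarrow(0,h_\infty)$ in $E$. Continuous maps preserve convergence in law. Hence $u_N-f_N\Rightarrow u$ in $C(\mathbb R_+;H^s)$, and $u_N\Rightarrow u$ in $C(\mathbb R_+;H^{-s})$. By uniqueness the solutions do not depend on $s$, so taking $s\le\frac14+\varepsilon$ gives (3). ∎

## 4. The companion theorems

Let $Z(t)=\int_0^te^{(t-t')A}h_\infty\,dt'$. Let $U_N$ solve the weakly interacting equation
$$\partial_tU_N=A(U_N+c_N^2U_N^2),\qquad U_N(0)=P_Nu_0 .$$
This solution is global, because $c_N^2U_N$ solves BBM with a smooth datum. As in [LLOT], $W^{r,p}$ denotes the completion of the smooth functions in the norm $\|\langle\partial_x\rangle^r\cdot\|_{L^p}$.

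**Theorem 5** ([LLOT, Theorems 1.9 and 1.6]). *Let $\alpha\le\frac14$.*

(a) *For every $\varepsilon>0$, $U_N\Rightarrow U:=e^{tA}u_0+Z$ in $C(\mathbb R_+;H^{\alpha-\frac12-\varepsilon})$. The limit solves $U_t-U_{txx}+U_x=\zeta_x$, $U(0)=u_0$, with $\zeta$ independent of $u_0$.*

(b) *For every $r<\frac12$, the Picard iterates (4) satisfy $Z_N\Rightarrow Z$ in $C(\mathbb R_+;W^{r,\infty})$.*

*Proof.* We use the truncation argument of Step 4 in its standard general form [B, Theorem 3.2]:

**(T)** *Suppose that $P_MY_N\Rightarrow P_MY_\infty$ for each $M$, and that $(1-P_M)Y_N\to0$ in probability as $M\to\infty$, uniformly in $N\le\infty$. Then $Y_N\Rightarrow Y_\infty$.*

The group $e^{tA}$ is unitary on every $L^2$-based Sobolev space. Hence
$$\|(e^{tA}-1)f\|_s\le t\|Af\|_s\le t\|f\|_{-s}.$$
By this bound and Lemma 2, (ODE) applies in $H^s$ to the equation
$$W'=A(W+2fy+y^2)+h,\qquad y=(e^{tA}-1)f+cW,\qquad W(0)=0,$$
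with parameter $(f,h,c)\in E\times\mathbb R$. Write $\Psi(f,h,c)$ for the solution when it is global. If $h=A(f^2)$, the equation reads $W'=AW+A\big((e^{tA}f+cW)^2\big)$. Therefore
$$U_N-e^{tA}P_Nu_0=\Psi(f_N,h_N,c_N),\qquad Z_N=\Psi(f_N,h_N,0),\qquad Z=\Psi(0,h_\infty,0). \tag{9}$$

(a) Fix $M$, and let $\psi$ and $X_N$ be as in Step 3. The variable $X_N'=\int\psi\,\big((1-P_M)f_N\big)^2$ is independent of $P_Mu_0$. The difference $X_N-X_N'$ is a sum of terms $\hat\psi(-j-k)\sqrt{b_jb_k}\,g_jg_k$ with $|j|,|k|\le M+\deg\psi$. So $\mathbb E|X_N-X_N'|=O(\delta_N)$.

It follows that $(P_Mu_0,X_N)$ converges in law to a pair with independent components. By Cramér–Wold,
$$(P_Mu_0,P_Mh_N)\Rightarrow(P_Mu_0,P_Mh_\infty).$$
Also $P_Mu_0\to u_0$ almost surely in $H^{\alpha-\frac12-\varepsilon}$. Now (8), (T) and Slutsky's lemma give
$$(P_Nu_0,f_N,h_N,c_N)\Rightarrow(u_0,0,h_\infty,0)\quad\text{in }H^{\alpha-\frac12-\varepsilon}\times E\times\mathbb R .$$
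Part (a) follows from (9) and the continuity of $\Psi$.

(b) Choose $s\in(\frac14,\frac12)$ and $2\le p<\infty$ with $s-\frac1p>r$, so that $W^{s,p}\subset W^{r,\infty}$. By (9) and Proposition 4, $Z_N\Rightarrow Z$ in $C(\mathbb R_+;H^s)$. Hence $P_MZ_N\Rightarrow P_MZ$ in $C(\mathbb R_+;W^{r,\infty})$ for each $M$. It remains to bound the tails.

Here, and only here, we use the fact that $\|X\|_{L^p(\Omega)}\le C_p\|X\|_{L^2(\Omega)}$ for every polynomial $X$ of degree at most two in jointly Gaussian variables [J, Theorem 5.10]. For each $x$, the variable $\langle\partial_x\rangle^s(1-P_M)h_N(x)$ is such a polynomial. By (6) and (7), its second moment is at most $\rho_M^2$. Integrating its $p$-th moment in $x$ gives
$$\mathbb E\|(1-P_M)h_N\|_{W^{s,p}}\le C_p\rho_M .$$

The operator $A$ is convolution with an $L^2$ function, so $e^{tA}$ has norm at most $e^{Ct}$ on $W^{s,p}$. For each $t$, the function $z_N(t)$ has the law of $f_N$, so $A(z_N(t)^2)$ has the law of $h_N$. Thus (4) yields
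$$\mathbb E\sup_{t\le T}\|(1-P_M)Z_N(t)\|_{W^{s,p}}\le Te^{CT}C_p\,\rho_M .$$
The same bounds hold for $h_\infty$ and $Z$. Part (b) follows from (T). ∎

## References

[B] P. Billingsley, *Convergence of Probability Measures*, 2nd ed., Wiley, 1999.

[BT] J. L. Bona and N. Tzvetkov, Sharp well-posedness results for the BBM equation, *Discrete Contin. Dyn. Syst.* 23 (2009), 1241–1252.

[dJ] P. de Jong, A central limit theorem for generalized quadratic forms, *Probab. Theory Related Fields* 75 (1987), 261–277.

[F1] J. Forlano, Almost sure global well posedness for the BBM equation with infinite $L^2$ initial data, *Discrete Contin. Dyn. Syst.* 40 (2020), 267–318; arXiv:1901.03854.

[F2] J. Forlano, Almost sure global well-posedness for the Benjamin–Bona–Mahony equation, arXiv:2609.36403.

[H] M. Hairer, Renormalisation in the presence of variance blowup, arXiv:2401.10868.

[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

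[LLOT] G. Li, J. Li, T. Oh and N. Tzvetkov, Probabilistic well-posedness of dispersive PDEs beyond variance blowup I: Benjamin–Bona–Mahony equation, arXiv:2509.02344.

[LLLOT] G. Li, J. Li, S. Liu, T. Oh and N. Tzvetkov, Probabilistic well-posedness of dispersive PDEs beyond variance blowup II: quadratic nonlinear wave equation, arXiv:2611.30936.

[NP] D. Nualart and G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, *Ann. Probab.* 33 (2005), 177–193.

[OT] T. Oh and N. Tzvetkov, On probabilistic ill-posedness, arXiv:2607.07628.
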